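# A short proof of the Wang–Yang theorem on infinite $B_h$ sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yang proved that every finite $B_h$ set extends to an infinite $B_h$ set $A$ for which $A(x)/x^{1/h}$ has lower limit $0$ and any prescribed positive upper limit up to $h^{-2/h}$ (up to $1/\sqrt2$ when $h=2$). We give a short, self-contained proof. We dilate the given set until it is compatible with the classical Bose–Chowla set, and then undo the dilation by one modular multiplication. A further paragraph improves $h^{-2/h}$ to $(h^2-h+1)^{-1/h}$.

## 1. Introduction

Fix an integer $h\ge2$. A set of integers is a *$B_h$ set* if any two equal sums of $h$ of its elements, with repetitions allowed, have the same multiset of terms. A $B_h$ set is also a $B_r$ set for $1\le r<h$, as one sees by adding the same $h-r$ terms to both sums. For $A\subseteq\mathbb N=\{1,2,\dots\}$ write $A(x)=|A\cap[1,x]|$. Put
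$$c_2=1/\sqrt2,\qquad c_h=h^{-2/h}\quad(h\ge3).$$

**Theorem 1** (Wang and Yang [9, Theorem 1.1]). *Let $A_0\subseteq\mathbb N$ be a finite $B_h$ set and let $0<c\le c_h$. There is an infinite $B_h$ set $A$ with $A_0\subseteq A\subseteq\mathbb N$ such that*
$$\limsup_{x\to\infty}\frac{A(x)}{x^{1/h}}=c,\qquad \liminf_{x\to\infty}\frac{A(x)}{x^{1/h}}=0 .$$

### Previous work

For $h=2$, Erdős (see [8]) obtained a positive upper limit and Krückeberg [5] obtained $1/\sqrt2$. O'Bryant [6] gives a recent account and a generalization.

For $h\ge3$, Cilleruelo and Nathanson [3] observed that dilating successive blocks gives $\limsup\omega(x)A(x)/x^{1/h}>0$ for any given $\omega(x)\to\infty$. They asked whether $\omega$ can be removed, and O'Bryant [7] later conjectured that it can. Wang and Yang proved this with the constant $1/h$ in the first version of [9], and then obtained Theorem 1. To my knowledge, for $h\ge 3$ theirs is the only previous proof and $h^{-2/h}$ is the best previous constant.

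The proof in [9] rests on blocks whose $r$-term sums are widely separated for every $r<h$.

- For $h\ge3$ the blocks come from a two-digit integer encoding of a construction of Gómez Ruiz and Trujillo Solarte [4]. One argument proves the $B_h$ property and another proves the separation (Lemma 2.3 there).
- For $h=2$ a second algebraic construction is used (Lemma 2.4).
- The blocks are glued together (Lemmas 2.1 and 2.5), the density of the union is estimated (Lemma 3.1), and the union is thinned to give the exact value $c$ (Lemma 3.2).

### What is new

The main contribution is a simpler proof of Theorem 1, given in full in Sections 2–4. Its idea is to *dilate the old set instead of the new block*.

The Bose–Chowla set [1] consists of the discrete logarithms of the linear expressions $\theta+a$ in $\mathbb F_{q^h}$. The multiples of $L=(q^h-1)/(q-1)$ are the logarithms of the nonzero constants, and constant factors do not change the roots of a polynomial. So once the old set is dilated by $-L$, the argument of Bose and Chowla handles old, new and mixed sums all at once. We then undo the dilation modulo an integer $m\equiv1\pmod L$.

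This removes the construction of [4], the digit encoding and the separation estimates for shorter sums. One algebraic construction serves every $h$. A stopping rule gives the exact value $c$ during the recursion, so we need neither a thinning lemma nor an upper bound for the size of $B_h$ sets. We assume only basic facts about finite fields and the infinitude of the primes.

The method also gives a larger constant, as we show in Section 5.

**Theorem 2.** *For $h\ge3$, the conclusion of Theorem 1 holds for every $0<c\le(h^2-h+1)^{-1/h}$.*

For $h=3$ this raises $9^{-1/3}=0.480\ldots$ to $7^{-1/3}=0.522\ldots$.

Several ingredients are borrowed. The polynomial argument is that of [1]. Placing a block so far out that a sum reveals its number of new terms is done in [5] for $h=2$ and in [9] for all $h$. Multiplying a modular $B_h$ set by a unit is a standard device. To reach $1/\sqrt2$ when $h=2$ we keep, as [9] does, the classical deletion of short differences; see [5], [2, Lemma 3.2] and [6, Lemma 9]. Everything we use from these sources is proved below.

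## 2. Adding constants to the Bose–Chowla set

Let $q$ be a prime, let $\theta$ generate the group $\mathbb F_{q^h}^\times$, and put
$$N=q^h-1,\qquad L=\frac N{q-1}.$$
Then $\theta$ has degree $h$ over $\mathbb F_q$. Also $\theta^L\in\mathbb F_q^\times$, because $(\theta^L)^{q-1}=1$. Define
$$B=\{\,b\in\mathbb Z:\ (h-1)N<b\le hN,\ \ \theta^b-\theta\in\mathbb F_q\,\}.$$
The map $b\mapsto\theta^b$ is a bijection from any $N$ consecutive integers onto $\mathbb F_{q^h}^\times$, and $0\notin\theta+\mathbb F_q$. Hence $|B|=q$.

Since $r(h-1)N-(h-r)N=(r-1)hN$, the position of $B$ gives the following fact.

> $(*)$ A sum of $r$ elements of $B$ and $h-r$ integers from $(-N,0]$ lies in $\big((r-1)hN,\ rhN\big]$. So the value of the sum determines $r$.

**Lemma 3.** *If $D\subseteq(-N,0]$ is a $B_h$ set consisting of multiples of $L$, then $D\cup B$ is a $B_h$ set.*

*Proof.* For $t\in D\cup B$ define $f_t\in\mathbb F_q[X]$ as follows. If $t\in D$, it is the nonzero constant $\theta^t$. If $t\in B$, it is the monic linear polynomial $X+(\theta^t-\theta)$. In both cases $f_t(\theta)=\theta^t$, and distinct elements of $B$ give distinct polynomials.

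Suppose that $t_1+\dots+t_h=t_1'+\dots+t_h'$ with all terms in $D\cup B$. Then $P=\prod_i f_{t_i}$ and $Q=\prod_i f_{t_i'}$ satisfy $P(\theta)=Q(\theta)$. By $(*)$, the two sums have the same number $r$ of terms from $B$. So $P$ and $Q$ both have degree $r$, and both are monic if $r=h$. Thus $P-Q$ has degree less than $h$ and vanishes at $\theta$, which forces $P=Q$.

By unique factorization, the two sums have the same terms from $B$, with multiplicities. The remaining terms lie in the $B_h$ set $D$ and have equal sums, so they agree too. $\square$

## 3. Undoing the dilation

**Proposition 4.** *Let $S\subseteq[1,n]$ be a $B_h$ set, where $n\in\mathbb N$. For every prime $q>n+1$ there are an integer $m$ and a $B_h$ set $T$ such that*
$$S\subseteq T\subseteq[1,m],\qquad |T|\ge q-n,$$
*and $q/m^{1/h}\to c_h$ as $q\to\infty$ with $n$ fixed.*

*Proof for $h\ge3$.* Put
$$D=\{-Ls:s\in S\},\qquad K=h^2q+hn,\qquad m=KL+1 .$$
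Since $nL<N$, Lemma 3 shows that $D\cup B$ is a $B_h$ set. Its elements and its $h$-term sums lie in $[-hnL,\ h^2N]$, an interval of length less than $m$. So its elements are distinct modulo $m$, and so are the sums of its distinct $h$-element multisets. Both properties survive multiplication by $K$, which is a unit modulo $m$.

Let $\pi(t)\in[1,m]$ be the residue of $Kt$ modulo $m$. Then $T=\pi(D\cup B)$ is a $B_h$ set with $|S|+q$ elements. It contains $S$, because $KL\equiv-1\pmod m$ gives $\pi(-Ls)=s$. Finally $L\sim q^{h-1}$, so $m\sim h^2q^h$.

*Proof for $h=2$.* By Lemma 3 with $D=\varnothing$, the set $B$ is a $B_2$ set. So each positive integer is the difference of at most one pair of its elements. Deleting one element from each pair with difference at most $n$ leaves a set $B'$ of at least $q-n$ elements, any two of which differ by more than $n$.

Put $D=S-n\subseteq(-n,0]$. By $(*)$, two equal two-term sums from $D\cup B'$ have the same number $r$ of terms from $B'$. If $r=0$ or $r=2$, their terms agree because $D$ and $B'$ are $B_2$ sets. If $r=1$, the equation is $b+d=b'+d'$ with $b,b'\in B'$ and $d,d'\in D$. Then $|b-b'|<n$, so $b=b'$ and $d=d'$. Hence $D\cup B'$ is a $B_2$ set, and we take $T=(D\cup B')+n$ and $m=2N+n\sim2q^2$. $\square$

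## 4. Proof of Theorem 1

We construct finite $B_h$ sets $A_0\subset A_1\subset\cdots$. Given $A_{k-1}$, choose an integer $y_k$, larger than $k$ and than every element of $A_{k-1}$, such that
$$|A_{k-1}|\le \frac ck\,y_k^{1/h}. \tag{1}$$

Apply Proposition 4 with $S=A_{k-1}$, and delete from $T$ the elements of $[1,y_k]\setminus S$. At most $y_k$ elements are lost, however large $q$ is. Since $(1-1/k)c<c_h$, we can fix $q$ so large that the remaining set $T'$ has $\max T'>y_k$ and $|T'|\ge(1-1/k)c\,m^{1/h}$. Then the inequality
$$T'(t)\ge\Big(1-\frac1k\Big)c\,t^{1/h} \tag{2}$$
holds at $t=\max T'$. Let $z_k$ be the *least* element $t>y_k$ of $T'$ that satisfies (2), and put $A_k=T'\cap[1,z_k]$.

The union $A=\bigcup_k A_k$ is infinite and contains $A_0$. It is a $B_h$ set, because any finitely many of its elements lie in one $A_k$. By construction,
$$A\cap[1,y_k]=A_{k-1},\qquad A\cap[1,z_k]=A_k .$$
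So (1) shows that the lower limit of $A(x)/x^{1/h}$ is $0$, and (2) at $t=z_k$ shows that the upper limit is at least $c$.

For the reverse inequality, let $t\in A_k\setminus A_{k-1}$. If $t$ is the least such element, then $A(t)-1=|A_{k-1}|\le ct^{1/h}$ by (1). Otherwise its predecessor $t'$ in $A$ lies in $(y_k,z_k)$ and so fails (2), which gives $A(t)-1=A(t')<ct^{1/h}$. Since $A(x)$ increases only at elements of $A$, it follows that $A(x)\le cx^{1/h}+1$ for all large $x$. Hence the upper limit is exactly $c$. $\square$

## 5. Proof of Theorem 2

Section 4 uses the value of $c_h$ only through Proposition 4. It therefore suffices to prove that proposition with $m\sim(h^2-h+1)q^h$ and $|T|\ge q-hn$. The loss of $hn$ elements instead of $n$ is harmless, since it does not depend on $q$.

Define $D$, $m$ and $\pi$ as in the proof for $h\ge3$, but with
$$K=(h^2-h+1)q+hn .$$
The set $D\cup B$ lies in $[-nL,hN]$, an interval of length less than $m$. So $\pi$ is still injective on it, and $\pi(D)=S$. Let
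$$T=S\cup\{\pi(b):b\in B,\ \pi(b)>hn\}.$$
Then $S\subseteq T\subseteq[1,m]$ and $|T|\ge q-hn$.

Consider two equal $h$-term sums from $T$. If one of them has all its terms in $S$, its value is at most $hn$. Then the other also has all its terms in $S$, and the terms agree.

Otherwise, apply $\pi^{-1}$ to every term. This gives two $h$-term sums from $D\cup B$ that are congruent modulo $m$, each with at least one term from $B$. Both lie in $[(h-1)N-hnL,\ h^2N]$, an interval of length
$$(h^2-h+1)N+hnL<m .$$
The two sums are therefore equal, and their terms agree by Lemma 3. So $T$ is a $B_h$ set. $\square$

## References

1. R. C. Bose and S. Chowla, *Theorems in the additive theory of numbers*, Comment. Math. Helv. 37 (1962/63), 141–147.
2. J. Cilleruelo and M. B. Nathanson, *Perfect difference sets constructed from Sidon sets*, Combinatorica 28 (2008), 401–414; arXiv:math/0609244.
3. J. Cilleruelo and M. B. Nathanson, *Dense sets of integers with prescribed representation functions*, arXiv:0708.2853 (2007).
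4. C. A. Gómez Ruiz and C. A. Trujillo Solarte, *Una nueva construcción de conjuntos $B_h$ modulares*, Matemáticas: Enseñanza Universitaria 19 (2011), 53–62.
5. F. Krückeberg, *$B_2$-Folgen und verwandte Zahlenfolgen*, J. Reine Angew. Math. 206 (1961), 53–60.
6. K. O'Bryant, *On the thickness of infinite generalized Sidon sets, I*, arXiv:2606.28651 (2026).
7. K. O'Bryant, *On the thickness of infinite generalized Sidon sets, II*, arXiv:2607.23795 (2026), version 1, Section 5.
8. A. Stöhr, *Gelöste und ungelöste Fragen über Basen der natürlichen Zahlenreihe, II*, J. Reine Angew. Math. 194 (1955), 111–140.
9. G. Wang and W. Yang, *Infinite generalized Sidon sets with a negative answer to a problem of Szemerédi*, arXiv:2611.01871, version dated 10 November 2026.
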